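\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily} \newtheorem{rmk}[thm]{Remark}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pure}{\operatorname{pure}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill $\Box$\medskip}

\begin{document}

\title{Local Koszul properties of schematic homotopy types}
\author{Claude}
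\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the schematic homotopy type of a smooth complex variety is
Koszul locally for the Zariski topology. At every point, the cohomology
algebra with coefficients in the universal semisimple local system is
generated in degree one, has quadratic relations, and is Koszul. At the
generic point this is a non-abelian counterpart, in characteristic zero, of
both the Bloch--Kato theorem and the Koszulity conjecture of Positselski
and Vishik. We deduce a quadratic presentation of the graded unipotent
radical of the pro-algebraic fundamental group. The same results hold for
local systems of geometric origin. We also show that in rational homotopy
theory even local asphericity fails, on every smooth variety of dimension
at least two.
\end{abstract}

\tableofcontents

\section{Introduction}

The schematization $(U\otimes\C)^{\operatorname{sch}}$ of a space $U$,
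introduced by To\"en \cite{to}, retains all finite dimensional local
systems on $U$ together with their cohomology. Katzarkov, Pantev and To\"en
\cite{kpt} describe it by the pro-reductive completion $R_U$ of $\pi_1(U)$
and the cochains of $U$ with coefficients in the regular representation
$\cO(R_U)$. For an algebraic variety they propose to compute it by gluing
small Zariski open sets. Adapting an argument of Beilinson \cite{be}, they
prove that the schematization of an Artin neighborhood is the classifying
stack of a pro-algebraic group. Their result does not describe the
structure of this group or of its cohomology ring.

In this paper we describe both. Let $X$ be a smooth complex variety of any
dimension and let $x$ be a point of $X$, closed or not. Our main result,
Theorem~\ref{main}, says that \emph{the graded algebra
\[
A=\colim_{U\ni x}H^{\bullet}(U,\cO(R_U)),
\]
where $U$ runs through the Zariski neighborhoods of $x$, is Koszul.} In
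particular, every class of degree $k$ with semisimple coefficients is
locally a cup product of $k$ classes of degree one with semisimple
coefficients, and all relations among such products follow from quadratic
ones. The graded Lie algebra of the unipotent radical of the pro-algebraic
fundamental group is then determined by the cup product
$A^1\otimes A^1\to A^2$. All of this remains true if one allows only local
systems of geometric origin.

The theorem is related to two older problems. The first is the structure of
the cohomology of fields. For a field containing a primitive $p$-th root of
unity, the theorem of Rost and Voevodsky \cite{vo} implies that Galois
cohomology modulo $p$ is a quadratic algebra. The conjecture that it is
Koszul goes back to Positselski and Vishik \cite{pv}. It is known for
number fields \cite{po}, and to our knowledge it is open for general
function fields over $\C$. Now replace the Galois group of $\C(X)$ by the
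pro-algebraic fundamental group, whose unipotent radical plays the role of
a Sylow pro-$p$ subgroup. Theorem~\ref{main} proves the analogues of both
statements in every transcendence degree. The proof does not use \cite{vo},
and we make no claim modulo $p$.

The second problem is Grothendieck's attempt to reduce cohomology to $H^1$
by dominating varieties by products of curves. Serre found a counterexample
\cite{gs}, and Deligne \cite[\S 7]{de} showed that the $H^2$ of a surface
need not lie in the tensor category generated by the $H^1$ of abelian
varieties. Thus constant coefficients do not suffice, and neither do
coefficients with finite monodromy. Theorem~\ref{main} shows that
semisimple coefficients of geometric origin do suffice locally, and that
they account for the relations and all higher syzygies as well.

The closest geometric precedents are the Koszul property of supersolvable
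hyperplane arrangements \cite{sy} and Bezrukavnikov's Koszul dg models for
configuration spaces of curves \cite{bez}. In the first of these the
monodromy acts trivially on the cohomology of the fibers of a tower of
curves. For a general Artin neighborhood this action is not even
semisimple. We therefore choose elementary fibrations whose fibers meet the
boundary only at finitely many fixed base points. Classes of degree at
least two then extend to the compactified fibers, where the decomposition
theorem applies. Classes of degree one need not extend, and this is the
main difficulty. We overcome it by proving two statements together: the
subalgebra $P\subset A$ of classes of lowest weight is Koszul, and $A$ has
regularity at most one as a $P$-module.

Section~\ref{sec:review} fixes the definitions and recalls what we need
about Koszul algebras and about Mochizuki's theory of weights. In
section~\ref{sec:models} we construct the fibrations and attach small dg
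models to them. Section~\ref{sec:properties} contains the main theorem and
its consequences. One of these sharpens the effacement property of
\cite{be,kpt}: a cohomology class can be killed locally by raising the
Loewy length of its coefficients by only one. The last subsection confirms
the expectation, expressed in the introduction of \cite{kpt}, that their
theorem on Artin neighborhoods has no analogue in rational homotopy theory.

\bigskip

\noindent
\textit{Conventions:} Varieties are complex, quasi-projective and
connected. Neighborhoods are Zariski neighborhoods, while cohomology and
fundamental groups refer to the classical topology. Local systems are
complex and of finite rank. Cohomology and direct images are extended to
ind-objects by taking colimits. For an open immersion $j$, the symbol $j_*$
denotes the underived direct image.

\section{Review of Koszul algebras and weights}\label{sec:review}

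\subsection{Local systems on a germ}

We fix one of the following two classes, and call its members
\emph{admissible}: all semisimple local systems, or the semisimple local
systems of geometric origin \cite[6.2.4]{bbd}. Each class is stable under
sums, summands, tensor products, duals, and inverse images by dominant
morphisms of smooth varieties.

Let $X$ be a smooth variety and $x$ a point of the scheme $X$. For open
sets $x\in U'\subset U$ the map $\pi_1(U')\to\pi_1(U)$ is onto. So
restriction of local systems is fully faithful and preserves simple
objects, and the germs of local systems at $x$ form a Tannakian category.
We write $H^{\bullet}(X_x,-)$ for the colimit of the groups
$H^{\bullet}(U,-)$ over all $U\ni x$.

Fix any fiber functor on this category. For closed $x$ one may take the
stalk at $x$. In general one may take germs of sections along a Zariski
dense germ of a real analytic half-arc. Let $R$ be the pro-reductive
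Tannaka group of the admissible germs. Its regular representation
$\cO=\cO(R)$ is a commutative algebra in ind-admissible germs. Every simple
admissible germ is a summand of $\cO$, and the trivial one occurs once. The
admissible local systems on $U$ give a quotient $R_U$ of $R$ and a
subalgebra $\cO_U=\cO(R_U)$ of $\cO$.

\begin{df}
We set $A(U)=H^{\bullet}(U,\cO_U)$ and
\[
A(X,x)=H^{\bullet}(X_x,\cO)=\colim_{U\ni x}A(U).
\]
\end{df}

These are graded commutative $\C$-algebras, equal to $\C$ in degree zero.
An $R$-equivariant quasi-coherent sheaf on $R$ descends to a point. Hence
for every $\cO$-module $\cF$ in ind-admissible germs, multiplication gives
an isomorphism
\begin{equation}\label{hopf}
\cO\otimes H^0(X_x,\cF)\simeq\cF .
\end{equation}

\subsection{Regularity}

A \emph{connected dg algebra} will be an associative bigraded algebra
$D=\bigoplus_{h,m\geq0}D_{h,m}$ with a differential of bidegree $(-1,0)$
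and with $D_{\bullet,0}=\C$. We call $h$ the homological degree and $m$ the
internal degree. Only $h$ enters the sign rule. Modules are non-negatively
bigraded left dg modules. An ordinary graded algebra or module is placed in
homological degree zero. We put
\[
\Tor^D_{h,m}(M)=H_{h,m}(\C\otimes^{\mathbb L}_D M).
\]
The bar complex shows that these groups commute with filtered colimits of
pairs $(D,M)$ and are invariant under quasi-isomorphisms of pairs.

We write $\reg_DM\leq r$ if $\Tor^D_{h,m}(M)=0$ whenever $m>h+r$. An
ordinary connected graded algebra $D$ is \emph{Koszul} if $\reg_D\C\leq0$.
It is then generated in degree one with quadratic relations
\cite[\S 2]{pv}. No finite dimensionality is assumed.

The next lemma is the dg version of a standard criterion
\cite[Chapter~2, \S 5]{pp}.

\begin{lem}\label{change}
Let $D'\to D$ be a morphism of connected dg algebras. If
$\reg_{D'}\C\leq0$ and $\reg_{D'}D\leq1$, then $\reg_D\C\leq0$.
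\end{lem}
\pf Let $T$ be the bar complex computing $\C\otimes^{\mathbb L}_{D'}D$. It
is a right $D$-module, and
$T\otimes^{\mathbb L}_D\C\simeq\C\otimes^{\mathbb L}_{D'}\C$. Filter $T$ by
the submodules $T_{\geq b}$ of internal degree at least $b$. The algebra
$D$ acts on the successive quotients through its augmentation, and
$T/T_{\geq1}=\C$. We obtain an exact sequence
\[
\Tor^{D'}_{h,m}(\C)\longrightarrow\Tor^{D}_{h,m}(\C)\longrightarrow
H_{h-1,m}(T_{\geq1}\otimes^{\mathbb L}_D\C).
\]
The last term has a finite filtration by subquotients of sums of the groups
\[
H_{a,b}(T)\otimes\Tor^D_{h-1-a,\,m-b}(\C),\qquad b\geq1.
\]
We argue by induction on $m$. If one of these groups is nonzero, then
$b\leq a+1$ by hypothesis and $m-b\leq h-1-a$ by induction, so $m\leq h$.
Thus both outer terms vanish when $m>h$. \epf

\subsection{Pure classes}

We use the following results of Mochizuki \cite{mo1,mo2}.
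\begin{itemize}
\item On a smooth variety there is an abelian category of algebraic mixed
twistor $\cD$-modules, with a faithful exact functor to holonomic
$\cD$-modules. Its objects carry a finite weight filtration $W$, and each
$W_k$ is an exact functor. The bounded derived categories have the six
operations, compatibly with those on $\cD$-modules.
\item The functors $Rf_*$ and $f^!$ preserve lower bounds on weights.
Intermediate extensions and projective direct images preserve purity. Pure
modules have semisimple underlying $\cD$-modules, and their projective
direct images satisfy the decomposition theorem.
\item Every semisimple local system lifts to a pure complex of weight zero,
defined by its tame pure imaginary harmonic metric. This lift is unique up
to isomorphism among pure imaginary objects of weight zero, and morphisms
of semisimple local systems lift. Pure imaginary objects are stable under
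the operations above and under subquotients.
\end{itemize}
All the $\cD$-modules below are regular, so we speak of the corresponding
constructible complexes. The next proposition collects the formal
consequences that we need. It is our only use of this theory.

A \emph{smooth pair} $(Y,V)$ consists of a smooth variety $Y$ and an open
set $j:V\hookrightarrow Y$ whose complement $i:E\hookrightarrow Y$ is a
smooth divisor, possibly empty. For a local system $S$ on $V$ let
$N(S)=i^*R^1j_*S$. This is the local system of coinvariants of the local
monodromy around $E$. We have $i^!j_*S=N(S)[-2]$, and therefore
\begin{equation}\label{support}
H^k(Y,V;j_*S)=H^{k-2}(E,N(S)).
\end{equation}

\begin{prop}\label{weights}
For every smooth pair $(Y,V)$ and every semisimple local system $S$ on $V$,
the groups $H^k(Y,V;j_*S)$, $H^k(Y,j_*S)$ and $H^k(V,S)$ have subspaces of
\emph{pure classes} with the following properties.
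\begin{enumerate}
\item The unit class is pure. Pure classes are preserved by morphisms of
coefficients, by cup products, and by inverse images along dominant
morphisms of pairs.
\item The sequence
$H^k(Y,V;j_*S)_{\pure}\to H^k(Y,j_*S)_{\pure}\to H^k(V,S)_{\pure}\to0$
is exact.
\item Let $g:Y\to B$ be a smooth projective family of curves for which $E$
is a union of disjoint sections. Then the local systems $R^qg_*j_*S$ are
semisimple and the Leray spectral sequence degenerates. The graded pieces
of $H^k(Y,j_*S)_{\pure}$ for the Leray filtration are the spaces
$H^{k-q}(B,R^qg_*j_*S)_{\pure}$.
\item There is a functorial subsystem $N^0(S)\subset N(S)$ such that
$N^0(\C)=N(\C)$, and $N^0(S\otimes L)=N^0(S)\otimes i^*L$ for $L$
semisimple on $Y$. If $N(S)$ is semisimple, then \eqref{support} identifies
$H^k(Y,V;j_*S)_{\pure}$ with $H^{k-2}(E,N^0(S))_{\pure}$.
\end{enumerate}
If $Y=V$ is projective, every class is pure.
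\end{prop}
\pf Lift $S$ in weight zero. Since $E$ is smooth, $j_*S$ is the
intermediate extension of $S$ up to shift, so it is pure of weight zero.
The three groups thus have weights at least $k$. We define the pure classes
to be $W_k$. The last assertion follows from purity of projective direct
images.

For (1) it suffices to lift the sheaf maps
$j_*S\otimes j_*S'\to j_*(S\otimes S')$ and $\pi^*j_*S\to j_*\pi^*S$, where
$\pi$ is a morphism of pairs. Each has the form $F\to j_*S''$ with $i^*F$ a
local system. The composite $F\to Rj_*S''$ lifts by adjunction. The
obstruction to factoring this lift through $j_*S''$ lies in
$\operatorname{Hom}(i^*F,N(S'')[-1])$, and a negative Ext group vanishes.
The resulting lift induces the given sheaf map, because a map of sheaves to
$j_*S''$ is determined by its restriction to $V$.

For (2), apply the exact functor $W_k$ to the long exact sequence of the
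pair, and note that $W_kH^{k+1}(Y,V;j_*S)=0$.

In (3) the pair is topologically locally trivial over $B$, so the direct
images are local systems. The sheaf $R^qg_*j_*S$ is pure of weight $q$.
Semisimplicity and degeneration follow from the decomposition theorem. The
Leray filtration is a filtration by mixed twistor substructures, and we
apply $W_k$ to it.

In (4) the complex $N(S)[-2]=i^!j_*S$ has weights at least zero, so $N(S)$
has weights at least two. Let $N^0(S)$ be its part of weight two. The two
formulas for $N^0$ follow from the definition. The group
$H^{k-2}(E,N(S)/N^0(S))$ has weights greater than $k$. Hence the map
$H^{k-2}(E,N^0(S))\to H^{k-2}(E,N(S))$ is surjective on $W_k$. It is
injective when $N(S)$ is semisimple. \epf

If $S$ is admissible, so are the direct images in (3). By (1), the pure
classes form graded subalgebras
\[
P(U)\subset A(U),\qquad P(X,x)=\colim_{U\ni x}P(U)\subset A(X,x).
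\]

\section{Algebraic models for elementary fibrations}\label{sec:models}

Throughout this section $X$ has dimension $n\geq1$ and $x$ is a closed
point. We write $A=A(X,x)$ and $P=P(X,x)$.

\subsection{Gysin algebras}

Let $T$ be a topological space, $V\subset T$ an open set, and $\cF$ a sheaf
of commutative $\C$-algebras on $T$. Consider the two-term complex
\[
\cK(T,V;\cF)=\bigl[\,H^{\bullet}(T,V;\cF)\stackrel{d}{\longrightarrow}
H^{\bullet}(T,\cF)\,\bigr]
\]
in homological degrees $1$ and $0$. Its internal degree is the
cohomological degree. The first term is a bimodule over the second, and $d$
is a bimodule map. We define the product of two elements of the first term
to be zero.

For two such elements $a,b$ one has $(da)b=a(db)$, since both sides equal
the cup product of $a$ and $b$ in relative cohomology. This is the Leibniz
rule for the zero product. So $\cK(T,V;\cF)$ is a dg algebra. It is
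functorial in $(T,V,\cF)$, and restriction defines a morphism of dg
algebras from it to $H^{\bullet}(V,\cF)$.

\subsection{Fibrations with base points on the boundary}

We use Artin's construction \cite{ar}, arranged so that the whole boundary
lies in the hyperplane at infinity.

\begin{lem}\label{fibration}
The point $x$ has a basis of neighborhoods $U$ admitting the following
data:
\begin{itemize}
\item a smooth projective compactification $\overline X$ whose boundary
$\Delta=\overline X\setminus U$ is a divisor, and a nonempty finite set
$\Sigma$ of smooth points of $\Delta$;
\item a morphism $f:U\to\bA^{n-1}$ with $f(x)=0$, a neighborhood $B$ of
$0$, and a smooth projective family of connected curves $g:Y\to B$;
\item a morphism $\pi:Y\to\overline X$ such that the scheme
$E=\pi^{-1}(\Delta)$ is a union of disjoint sections $\Sigma\times B$ of
$g$, on which $\pi$ is the projection to $\Sigma$.
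\end{itemize}
Moreover $\pi$ identifies $V=Y\setminus E$ with $f^{-1}(B)$, and $g|_V$
with $f$.
\end{lem}
\pf Start with an affine neighborhood of $x$ and a smooth projective
compactification $\overline X$ of it. The boundary is a divisor
$\Delta_1$. Choose a general sufficiently ample divisor $H$ not containing
$x$, so that $\Delta=\Delta_1+H$ is reduced and very ample. Put
$U=\overline X\setminus\Delta$.

Let $s_0$ be an equation of $\Delta$. Let $s_1,\dots,s_{n-1}$ be general
sections of the same line bundle vanishing at $x$. By Bertini's theorem
they cut out a smooth connected curve through $x$, which avoids the
singular locus of $\Delta$ and meets $\Delta$ transversally. Let $\Sigma$
be the intersection of this curve with $\Delta$. Set
$f=(s_1/s_0,\dots,s_{n-1}/s_0)$ and consider
\[
\{(y,b)\in\overline X\times\bA^{n-1}\ :\ s_i(y)=b_is_0(y)
\text{ for }1\leq i\leq n-1\}.
\]
This scheme is projective over $\bA^{n-1}$ and smooth over it along the
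fiber at $0$. Hence it is smooth with connected fibers over a neighborhood
$B$ of $0$. Let $Y$ be its part over $B$, with the two projections $\pi$
and $g$. On $Y$ the equation $s_0=0$ defines $\Sigma\times B$, and the
complement is the graph of $f$. \epf

We call such a neighborhood $U$ \emph{adapted}, and we fix one until the
end of the section. From now on we let $B$ shrink to the origin. Local
systems on $B$ and $V$, and the cohomology of $B$, $V$, $Y$ and $(Y,V)$,
are understood in the colimit over $B$. Every $V$ is a neighborhood of $x$.
We give the germ $(\bA^{n-1},0)$ the fiber functor induced by $f^*$, and we
write $\cO_B$, $A_B$ and $P_B$ for its algebras.

\subsection{The model of the fibration}

Consider the direct summands of finite sums of local systems
$S\otimes f^*L$ on $V$, where $S$ is admissible on $U$ and $L$ is
admissible on $B$. They form a semisimple Tannakian category. Let $\cO_f$
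be the regular representation of its Tannaka group. This is a subalgebra of
$\cO$ containing $\cO_U$ and $f^*\cO_B$. We define
\[
\cK=\cK(Y,V;j_*\cO_f),\qquad D=\cK_{\pure}.
\]
By Proposition~\ref{weights}, $D$ is a connected dg subalgebra of $\cK$.
Inverse image by $g$ and restriction to $V$ give morphisms of dg algebras
\[
A_B\longrightarrow\cK\longrightarrow A,\qquad
P_B\longrightarrow D\longrightarrow P .
\]
The left and right actions of $A_B$ on $\cK$ agree up to sign.

\begin{prop}\label{model}
\begin{enumerate}
\item Both terms of $D$ are free $P_B$-modules, and $\reg_{P_B}D\leq1$.
\item The multiplication map $D\otimes_{P_B}A_B\to\cK$ is injective, and it
is bijective in homological degree zero.
\end{enumerate}
\end{prop}
\pf We first treat homological degree zero. The ind-local system
$R^qg_*j_*\cO_f$ is an ind-admissible $\cO_B$-module. By \eqref{hopf} it
equals $\cO_B\otimes F^q$, where $F^q$ is its space of sections. By
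Proposition~\ref{weights}(3), the graded modules for the Leray filtration
are
\[
\gr\cK_0=\bigoplus_{q=0}^2A_B\otimes F^q,\qquad
\gr D_0=\bigoplus_{q=0}^2P_B\otimes F^q .
\]
Lift a basis of each $F^q$ to pure classes of degree $q$. These lifts form
a basis of $D_0$ over $P_B$, and also a basis of $\cK_0$ over $A_B$.

Next we treat homological degree one. The map $\pi$ sends a meridian of the
section $\{\sigma\}\times B$ to a meridian of $\Delta$ at $\sigma$. Hence
on this section
\[
N(S\otimes f^*L)=(R^1j_*S)_\sigma\otimes L ,
\]
where the first factor is a constant vector space. So $N(\cO_f)$ is
ind-admissible on each section, and in particular semisimple. By
Proposition~\ref{weights}(4), $N^0(\cO_f)$ is an $\cO_B$-submodule of it.
Put $F'=H^0(E,N^0(\cO_f))$ and place this space in internal degree two. By
\eqref{hopf} and Proposition~\ref{weights}(4),
\[
D_1=P_B\otimes F',\qquad
A_B\otimes F'=H^{\bullet-2}(E,N^0(\cO_f))\subset\cK_1 .
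\]
The inclusion holds because $N^0(\cO_f)$ is a direct summand of $N(\cO_f)$.
This proves (2) and the freeness in (1).

It follows that $\C\otimes^{\mathbb L}_{P_B}D$ is the complex
\[
\bigl[\,F'\longrightarrow F^0\oplus F^1\oplus F^2\,\bigr].
\]
Its terms have bidegrees $(1,2)$, $(0,0)$, $(0,1)$ and $(0,2)$. Only $F^2$
violates the inequality $m\leq h+1$, so it remains to show that
$F'\to F^2$ is onto.

Let $S'$ be a simple local system on $V$. The stalk of $R^2g_*j_*S'$ is the
space of coinvariants of $S'$ under the fundamental group of a fiber of
$V\to B$. This is a quotient representation of $S'$, so it has a nonzero
invariant vector only if $S'$ is trivial. The trivial system occurs once in
$\cO_f$, and therefore $F^2=H^0(B,R^2g_*\C)=\C$. This line is spanned by
the class of any section $\{\sigma\}\times B$. That class comes from $F'$,
since $N^0(\C)=N(\C)$. \epf

Let $\cM\subset\cK$ be the image of the map in (2). It is a dg $D$-module
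containing $\cK_0$. Since $\cM\simeq D\otimes^{\mathbb L}_{P_B}A_B$, we
have
\begin{equation}\label{basechange}
\Tor^D_{h,m}(\cM)\simeq\Tor^{P_B}_{h,m}(A_B).
\end{equation}

\subsection{Comparison with the cohomology of the neighborhood}

The map $A(U)\to A$ does not in general factor through $\cK$, because a
class of degree one may have a residue along $E$. We show that the
subalgebra $P(U)$ and the module $A^{\geq2}(U)$ do factor, after a
modification in degree two.

\begin{prop}\label{comparison}
There exist
\begin{enumerate}
\item a connected dg algebra $\widetilde P$, a quasi-isomorphism of dg
algebras $\widetilde P\to P(U)$, and a morphism $\widetilde P\to D$, such
that the two composites $\widetilde P\to P$ agree;
\item an exact sequence of graded $P(U)$-modules
\[
0\longrightarrow Z\longrightarrow M\longrightarrow A^{\geq2}(U)
\longrightarrow0
\]
with $Z$ concentrated in degree two, and a $\widetilde P$-linear map
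$M\to\cM$, such that the two composites $M\to A$ agree.
\end{enumerate}
\end{prop}
\pf Let $U^{\flat}=\overline X\setminus\operatorname{Sing}\Delta$, so that
$(U^{\flat},U)$ is a smooth pair. Let $U^+=U\cup\Sigma$, with the topology
induced from the classical topology of $\overline X$. The algebraic
morphism $\pi$ factors into continuous maps of pairs
\[
(Y,V)\longrightarrow(U^+,U)\longrightarrow(U^{\flat},U).
\]
Let $\cK^{\flat}$ and $\cK^+$ be the Gysin algebras of $(U^{\flat},U)$ and
$(U^+,U)$ with coefficients in $j_*\cO_U$. We get morphisms of dg algebras
\[
\cK^{\flat}\longrightarrow\cK^+\longrightarrow\cK .
\]
Their composite preserves pure classes, by Proposition~\ref{weights}(1).

A point $\sigma\in\Sigma$ has a basis of neighborhoods in $U^+$ whose
intersections with $U$ are homotopy equivalent to a circle. For a local
system $S$ on $U$, the stalk of $Rj_*S$ at $\sigma$ therefore has
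cohomology only in degrees $0$ and $1$. Its cohomology in degree $0$ is the
stalk of $j_*S$. So the cohomology of $j_*S$ with supports in $\sigma$ lies
in degree two. Thus
\begin{equation}\label{degree2}
\cK^+_1=H^{\bullet}(U^+,U;j_*\cO_U)
\ \text{ is concentrated in internal degree two.}
\end{equation}
In particular $\cK^+_1$ is annihilated, on either side, by all elements of
positive internal degree.

(1) Let $I=[I_1\to I_0]$ be the image of $\cK^{\flat}_{\pure}$ in $\cK^+$.
It is a dg subalgebra, and it maps into $D$. Consider the maps
\[
H_0(\cK^{\flat}_{\pure})\longrightarrow H_0(I)\longrightarrow P(U).
\]
The first is onto, and the composite is an isomorphism by
Proposition~\ref{weights}(2). Hence $H_0(I)=P(U)$. Choose a vector space
complement $I_1'$ to the kernel of $d$ in $I_1$, and set
$\widetilde P=[I_1'\to I_0]$. By \eqref{degree2} this is a dg subalgebra of
$I$. Its homology is $P(U)$, and it has the required maps.

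(2) Set $M=H^{\geq2}(U^+,j_*\cO_U)$. By \eqref{degree2} it is a dg ideal of
$\cK^+$, annihilated by $\cK_1^+$ and hence by $d\cK_1^+$. So
$\widetilde P$ acts on it through $P(U)$. By \eqref{degree2} and the long
exact sequence of $(U^+,U)$, restriction $M\to A^{\geq2}(U)$ is onto and
its kernel $Z$ lies in degree two. Finally, the morphism $\cK^+\to\cK$
sends $M$ into $\cK_0\subset\cM$. This map is $\widetilde P$-linear and
compatible with restriction to $V$. \epf

\section{Some properties of the local schematization}\label{sec:properties}

\subsection{The Koszul property}

\begin{thm}\label{main}
Let $X$ be a smooth complex variety and $x$ any point of the scheme $X$.
Form $A=A(X,x)$ and $P=P(X,x)$ using either all semisimple local systems or
those of geometric origin. Then:
\begin{enumerate}
\item the algebra $P$ is Koszul;
\item $\reg_PA\leq1$;
\item the algebra $A$ is Koszul.
\end{enumerate}
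\end{thm}
\pf By Lemma~\ref{change}, (3) follows from (1) and (2). We prove these two
statements by induction on $n=\dim X$, for all fiber functors at once. They
are trivial for $n=0$.

We may assume that $x$ is closed. Indeed, a class in one of the relevant
Tor groups is defined over some neighborhood $U$ of $x$. Choose a closed
point $y\in U$ in the closure of $x$. Every neighborhood of $y$ contains
$x$, so the class comes from the corresponding Tor group at $y$.

\medskip
\noindent{\bf Step 1.} We prove (1). Let $U$ be an adapted neighborhood,
and use the notation of section~\ref{sec:models}. The algebra $P_B$ is
Koszul by induction. By Proposition~\ref{model}(1) and Lemma~\ref{change},
$\reg_D\C\leq0$. By Proposition~\ref{comparison}(1), the map induced by
$P(U)\to P$ factors as
\[
\Tor^{P(U)}_{h,m}(\C)\simeq\Tor^{\widetilde P}_{h,m}(\C)\longrightarrow
\Tor^{D}_{h,m}(\C)\longrightarrow\Tor^{P}_{h,m}(\C).
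\]
It is therefore zero for $m>h$. Taking the colimit over $U$ proves (1).

\medskip
\noindent{\bf Step 2.} Let $\xi\in\Tor^P_{h,m}(A)$ with $m>h+1$. We choose
an adapted neighborhood over which $\xi$ lifts to the module $M$.

The module $A/A^{\geq2}$ is an extension of trivial modules in degrees $0$
and $1$. By Step 1 it has regularity at most one. So $\xi$ comes from
$\Tor^P_{h,m}(A^{\geq2})$. A cycle in the bar complex involves finitely
many elements. Hence $\xi$ comes from a class
\[
\xi_1\in\Tor^{P_1}_{h,m}(A^{\geq2}(U_1)),
\]
where $U_1$ is a neighborhood of $x$ and $P_1\subset P(U_1)$ is a finitely
generated graded subalgebra. The algebra $P_1$ is connected and vanishes in
high degrees, so it is finite dimensional. Then so is
$\Tor^{P_1}_{h-1,m-2}(\C)$. Since $m-2>h-1$, Step 1 provides an adapted
neighborhood $U\subset U_1$ for which
\begin{equation}\label{prekill}
\Tor^{P_1}_{h-1,m-2}(\C)\longrightarrow\Tor^{P(U)}_{h-1,m-2}(\C)
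\quad\text{is zero.}
\end{equation}

Apply Proposition~\ref{comparison}(2) to this $U$. The module $Z$ is
concentrated in degree two, so it is trivial. The connecting homomorphism
thus has the form
\[
\Tor^{P(U)}_{h,m}(A^{\geq2}(U))\longrightarrow
\Tor^{P(U)}_{h-1,m-2}(\C)\otimes Z .
\]
The exact sequence defining it can also be viewed as a sequence of
$P_1$-modules, and the connecting homomorphism is natural for
$P_1\to P(U)$. By \eqref{prekill} it kills the image of $\xi_1$. That image
therefore lifts to a class $\xi_2\in\Tor^{P(U)}_{h,m}(M)$.

\medskip
\noindent{\bf Step 3.} By Proposition~\ref{comparison}, $\xi$ is the image
of $\xi_2$ under
\[
\Tor^{P(U)}_{h,m}(M)\simeq\Tor^{\widetilde P}_{h,m}(M)\longrightarrow
\Tor^D_{h,m}(\cM)\longrightarrow\Tor^P_{h,m}(A).
\]
By \eqref{basechange} we have $\Tor^D_{h,m}(\cM)=\Tor^{P_B}_{h,m}(A_B)$.
This group vanishes by induction, since $m>h+1$. Hence $\xi=0$, which
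proves (2). \epf

\subsection{Products of classes of degree one}

\begin{cor}\label{products}
Let $S$ be an admissible local system on a neighborhood $U$ of $x$, and let
$\alpha\in H^k(U,S)$ with $k\geq1$. On some smaller neighborhood $U'$ there
are admissible local systems $S_1,\dots,S_k$, classes
$a_i\in H^1(U',S_i)$, and a morphism
$\varphi:S_1\otimes\dots\otimes S_k\to S$ such that
\[
\alpha|_{U'}=\varphi(a_1\cup\dots\cup a_k).
\]
If $\alpha$ is pure, the $a_i$ can be chosen pure.
\end{cor}
\pf A finite sum of such expressions is again one: take direct sums of the
systems $S_i$, and let $\varphi$ vanish on the mixed terms. So we may
assume that $S$ is simple, hence a direct summand of $\cO$. Then $\alpha$
defines an element of $A^k$, which lies in $P^k$ if $\alpha$ is pure. By
Theorem~\ref{main} it is a sum of products of elements of $A^1$,
respectively of $P^1$. Each factor has coefficients in a subobject of $\cO$
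of finite rank. For $\varphi$ we take the multiplication of $\cO$ followed
by the projection to $S$. \epf

For example, every class in $H^k(X,\C)$ of a smooth projective variety is,
near any given point, a product of $k$ pure classes of degree one with
semisimple coefficients of geometric origin.

\subsection{The pro-algebraic fundamental group}

Let $G$ be the Tannaka group of the germs of local systems at $x$ whose
composition factors are admissible. Let $G_u$ be its unipotent radical, so
that $G/G_u=R$. If all semisimple systems are admissible, $G$ is the
inverse limit of the pro-algebraic completions of the groups $\pi_1(U)$.
For systems of geometric origin at the generic point, Jacobsen \cite{ja}
relates $G$ to the motivic Galois group of the function field.

Write $Q=\cO(G_u)$, and let $\C=Q_0\subset Q_1\subset\cdots$ be the
coradical filtration of this coalgebra. We use the main theorem of
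\cite[\S 3.2]{pv}, in the following form. Let $H$ be the cohomology algebra
of a conilpotent coalgebra. Assume that $H^2$ is generated by $H^1$, that
the quadratic algebra $\operatorname{q}H$ defined by $H^1$ and $H^2$ is
Koszul, and that $\operatorname{q}H\to H$ is injective in degree three.
Then $H=\operatorname{q}H$, and the associated graded coalgebra is Koszul
with cohomology $H$.

\begin{cor}\label{group}
There is a natural isomorphism $H^{\bullet}(G_u,\C)\simeq A$, and $\gr Q$
is the Koszul coalgebra dual to $A$. Thus the graded Lie algebra of the
lower central series of $G_u$ is topologically generated by $(A^1)^{\vee}$,
and its relations are generated by the image of the dual cup product
\[
(A^2)^{\vee}\longrightarrow(\Lambda^2A^1)^{\vee}.
\]
Moreover $H^{\bullet}(G,L)\simeq H^{\bullet}(X_x,L)$ for every
representation $L$ of $G$.
\end{cor}
\pf Representations of $G$ are closed under extensions among germs of local
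systems. So the comparison map $H^i(G,L)\to H^i(X_x,L)$ is bijective for
$i\leq1$ and injective for $i=2$. For $L=\cO(G/G_u)=\cO$, Shapiro's lemma
turns it into a morphism of algebras
\[
H=H^{\bullet}(G_u,\C)\longrightarrow A .
\]
Since $A^2$ is generated by $A^1$, this map is also bijective in degree
two. Hence $\operatorname{q}H=A$, and the composite
$\operatorname{q}H\to H\to A$ is the identity. The hypotheses of the
theorem just recalled are satisfied, and it gives the first assertion.

The dual of $\gr Q$ is the completed enveloping algebra of the graded Lie
algebra of $G_u$, which gives the presentation. Finally, the comparison map
is bijective for $\cO$, hence for every simple representation. It is then
bijective for all representations, by induction on the length and passage
to colimits. \epf

The last assertion recovers, in the limit, the goodness theorem of
\cite[\S 4.3]{kpt}. That theorem is equivalent to the possibility of
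killing cohomology classes by enlarging their coefficients. The Koszul
property controls the enlargement. Recall that the \emph{Loewy length} of a
local system is the least length of a filtration with semisimple quotients.

\begin{cor}\label{loewy}
Let $L$ be a local system of Loewy length at most $\ell$ on a neighborhood
$U$ of $x$, and let $\alpha\in H^i(U,L)$ with $i>0$. On a smaller
neighborhood there is an embedding $L\hookrightarrow L'$ which kills
$\alpha$, with $L'$ of Loewy length at most $\ell+1$. If the composition
factors of $L$ are of geometric origin, those of $L'$ can be chosen so as
well.
\end{cor}
\pf We first show that $H^i(G_u,Q_j)\to H^i(G_u,Q_{j+1})$ is zero for
$i>0$. For $T=Q_j$ or $T=Q$, filter the cobar complex
$\Omega^i(T)=(Q/\C)^{\otimes i}\otimes T$ by total coradical degree. The
associated graded complex is the cobar complex of $\gr Q$ with coefficients
in $\gr T$.

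The coalgebra $\gr Q$ is Koszul, and $\gr Q_j$ is an iterated extension of
trivial comodules in degrees at most $j$. So for $T=Q_j$ the $i$-th
cohomology of the graded complex lies in degrees at most $i+j$. Every class
in $H^i(G_u,Q_j)$ is therefore represented by a cocycle $c$ of filtration
at most $i+j$. For $T=Q$ the graded complex is acyclic in positive
cohomological degrees. Hence $c=db$ for some $b\in\Omega^{i-1}(Q)$ of
filtration at most $i+j$. Each of the $i-1$ factors $Q/\C$ contributes at
least one to the filtration. So $b\in\Omega^{i-1}(Q_{j+1})$, as required.

Now let $J_\ell$ be the $\ell$-th term of the socle filtration of the
regular representation $\cO(G)$. As a $G_u$-module, $\cO(G)$ is a direct
sum of copies of $Q$, and $J_\ell$ is the corresponding sum of copies of
$Q_{\ell-1}$. Since $R$ is pro-reductive, $H^i(G,-)=H^i(G_u,-)^R$. It
follows that $H^i(G,J_\ell)\to H^i(G,J_{\ell+1})$ is zero.

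The representation $L$ embeds in $J_\ell^{\oplus r}$ for some $r$. By
Corollary~\ref{group} the germ of $\alpha$ lies in $H^i(G,L)$. It dies in
$J_{\ell+1}^{\oplus r}$, and hence in a finite dimensional
subrepresentation $L'$ containing $L$. \epf

\begin{rmk}
The bound is sharp already for $\ell=1$, since an embedding of semisimple
local systems splits. Note also that Corollary~\ref{group} presents the
graded Lie algebra of $G_u$. We do not assert that the local schematization
is formal, as it is for projective varieties \cite{kpt2}.
\end{rmk}

\subsection{Comparison with rational homotopy theory}

A space $U$ is a \emph{rational $K(\pi,1)$} if the natural map
$H^{\bullet}(\mathfrak g,\Q)\to H^{\bullet}(U,\Q)$ is an isomorphism. Here
$\mathfrak g$ is the Malcev Lie algebra of $\pi_1(U)$, and its cohomology
is continuous cohomology. The following argument is in the spirit of
\cite[\S 7]{de}. It shows that nontrivial coefficients are needed on every
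variety of dimension at least two, even the affine plane.

\begin{prop}\label{rational}
Let $X$ be a smooth variety of dimension at least two. Every point $x$ has
a neighborhood $U$ such that no nonempty Zariski open subset of $U$ is a
rational $K(\pi,1)$.
\end{prop}
\pf Let $\overline X$ be a smooth projective compactification. Let
$\mathcal T$ be the Tannakian category of rational Hodge structures
generated by $H^1(\overline X)$ and $\Q(1)$. It has countably many
isomorphism classes of objects. Choose a dominant morphism $p$ from a
neighborhood of $x$ to $\bA^2$. There are uncountably many isogeny classes
of elliptic curves. So we can choose a smooth Weierstrass cubic
$C\subset\bA^2$ which does not contain $p(x)$ and satisfies
$H^1(C)\notin\mathcal T$. Put $U=p^{-1}(\bA^2\setminus C)$, and let
$U'\subset U$ be open and nonempty.

The residue identifies $H^2(\bA^2\setminus C)$ with $H^1(C)(-1)$. This
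group injects into the cohomology of every nonempty open subset of
$\bA^2\setminus C$, because $H^1(C)$ injects into the cohomology of every
nonempty open subset of $C$. Some locally closed surface in $U'$ is finite
\'etale over such an open subset of the plane. The trace map then shows
that $H^1(C)(-1)$ injects into $H^2(U')$.

On the other hand, the weight graded pieces of $H^1(U')$ are
$H^1(\overline X)$ and a sum of copies of $\Q(-1)$. The Malcev Lie algebra
$\mathfrak g$ of $U'$ carries a mixed Hodge structure compatible with its
bracket, and $H^2(\mathfrak g,\Q)\to H^2(U',\Q)$ is a morphism of mixed
Hodge structures \cite{mor,ha,ch}. The lower central quotients of
$\mathfrak g$ are quotients of tensor powers of $H_1(U')$. So all weight
graded pieces of the image of this morphism lie in $\mathcal T$. The image
cannot contain $H^1(C)(-1)$, and the morphism is not onto. \epf

\end{document}
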